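\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\flip}[1]{\mathsf{flip}_{#1}}
\newcommand{\ite}{\mathsf{if}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lst}[2]{\bigl[\,#1\bigm|#2\,\bigr]}
\newcommand{\by}[1]{\overset{\text{#1}}{=}}
\allowdisplaybreaks

\title{A Short Completeness Proof for\\ Discrete Probabilistic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
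\maketitle

\begin{abstract}
Piedeleu, Torres-Ruiz, Silva and Zanasi gave a complete equational theory for Boolean circuits with coin flips and conditioning, and hence for discrete probabilistic programs. We give a short, self-contained proof of their theorem, for the same syntax, semantics and axioms. The conditioning-free fragment is settled by two special cases of a single axiom. The Frobenius laws then merge all the observations of a circuit into one, which reduces the whole language to that fragment. The proof also shows that seven of the original axioms are redundant, and that dropping one more leaves an equational axiomatisation of the unnormalised semantics.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A discrete probabilistic program computes with Booleans, tosses biased coins, and rejects the runs that contradict its observations~\cite{dice}. Programs that look quite different can describe the same distribution.

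\begin{example}\label{ex:coins}
Toss two fair coins, learn that at least one shows heads, and report the first:
\begin{verbatim}
      let a = flip 1/2 in
      let b = flip 1/2 in
      let _ = observe (a or b) in a
\end{verbatim}
Three equally likely runs survive and two of them return true, so this program is equivalent to \texttt{flip 2/3}.
\end{example}

Piedeleu, Torres-Ruiz, Silva and Zanasi~\cite{ptsz} translate such programs into circuits and show that a finite list of equation schemes derives every equivalence between them. For \emph{causal} circuits, those without conditioning, they pass through three successive normal forms. Two of these are reached by nested inductions with a case for each generator. For conditioning, they bend inputs into outputs, eliminate the conditioning nodes one at a time, and treat failing circuits by a further structural induction.

Later proofs change the axioms or the language. Di Giorgio, Soboci\'nski and Voorneveld~\cite{dsv} treat the causal fragment with a primitive if-gate, whose naturality is an axiom, and obtain completeness from a unique normal form. Bonchi and Cioffo~\cite{bc1,bc2} move to tape diagrams, which have a second monoidal product, and rely on a representation of tapes as stochastic matrices of string diagrams. Their account of conditioning~\cite{bc2} concerns the unnormalised semantics and includes a cancellation rule that is not an equation. We show that the original theory has a direct proof that needs none of this.

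\paragraph{Methodology}
We keep all the coins of a circuit at its front, so that the logic behind them can be rewritten by comparing truth tables. Three facts then do the work.
\begin{enumerate}
\item A coin can be replaced by a choice between two independent coins of the same bias. Doing this to every coin gives Shannon expansion for causal circuits, which removes an input.
\item Bayes' law for two bits turns the first output of a causal circuit without inputs into one of its coins, which removes an output.
\item After testing two wires for equality, either can stand for the other. It follows that a list of tests depends only on its set of solutions, so one test is enough.
\end{enumerate}
Beyond classical Boolean algebra, the completeness proof uses two short inductions on natural numbers and no case analysis over generators. It assumes no result of~\cite{ptsz,dsv,bc1,bc2}.

\paragraph{Outline and main contributions}
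Section~\ref{sec:syntax-semantics} fixes the language and a textual notation for its diagrams. Section~\ref{sec:causal} proves the first completeness theorem of~\cite{ptsz}, for causal circuits (Theorem~\ref{thm:causal}). Section~\ref{sec:observe} proves the second, for all circuits (Theorem~\ref{thm:main}), by way of completeness for the unnormalised semantics (Proposition~\ref{prop:exact}).

\section{Syntax and Semantics}
\label{sec:syntax-semantics}

\subsection{Syntax}

A \emph{circuit} $c\colon m\to n$ is a string diagram with $m$ inputs and $n$ outputs. It is built from identities, wire crossings and the generators
\[
\Delta\colon 1\to2,\quad \epsilon\colon1\to0,\quad {\wedge}\colon2\to1,\quad {\neg}\colon1\to1,\quad
\flip{p}\colon0\to1\ \ (p\in[0,1]),\quad \mu\colon2\to1
\]
by sequential composition $\poi$ and parallel composition $\otimes$, modulo the laws of symmetric monoidal categories (SMCs). The generators are copy, discard, conjunction, negation, a \emph{coin} of bias $p$, and conditioning. We write $0$ and $1$ for $\flip0$ and $\flip1$. A circuit is \emph{causal} if it contains no $\mu$, and \emph{Boolean} if in addition its only coins are $0$ and $1$.

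\paragraph{Listings}
We describe diagrams by naming their wires. Given names for the inputs, a \emph{listing}
\[
\lst{L_1,\dots,L_k}{y_1,\dots,y_n}
\]
consists of lines $L_i$ followed by the outputs $y_j$. A line $y\gets c(x)$ feeds the wires $x$, already named, to the circuit $c$ and gives fresh names $y$ to its outputs. Each wire is fanned out by $\Delta$ to the places where its name is used, and is ended by $\epsilon$ if there are none. The line $a\sim p$ names the output of a coin $\flip{p}$. For instance, $\lst{a\sim p}{a,a}$ is $\flip{p}\poi\Delta$. Letters may stand for tuples, so $s\sim\pi$ is a row of coins $s_j\sim\pi_j$.

A Boolean formula in a listing abbreviates the gates that compute it. We put $x\vee y:=\neg(\neg x\wedge\neg y)$ and $\ite(g,x,y):=(g\wedge x)\vee(\neg g\wedge y)$, the latter componentwise when $x$ and $y$ are tuples.

This is the usual term-graph or let-notation for diagrams with copy and discard~\cite{cg,ss}. The shape of a fan-out is immaterial by axioms A1--A3 below, and independent lines commute by the SMC laws. An equation between listings can be applied within a larger listing whenever the rest of that listing uses only its inputs and outputs, since this just replaces a subdiagram.

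Coins have no inputs, so the SMC laws move them to the front of any circuit. Thus every causal circuit, with inputs $x$, can be written as
\begin{equation}\label{eq:front}
\lst{s\sim\pi}{f(x,s)}\qquad\text{with $f$ Boolean.}
\end{equation}

\subsection{Semantics}

Let $\Bool=\{0,1\}$. A circuit $c\colon m\to n$ denotes a \emph{substochastic map}: a matrix of numbers $\sem{c}(y|x)\geq0$, for $x\in\Bool^m$ and $y\in\Bool^n$, with $\sum_y\sem{c}(y|x)\leq1$. Identities, crossings, $\Delta$, $\epsilon$, $\wedge$ and $\neg$ denote the $0/1$ matrices of the corresponding functions. The coin $\flip{p}$ gives weight $p$ to $1$ and $1-p$ to $0$. The entry $\sem{\mu}(y|x_1,x_2)$ is $1$ if $y=x_1=x_2$, and $0$ otherwise. The two compositions denote the matrix product and the Kronecker product. Causal circuits denote \emph{stochastic} maps, for which $\sum_y\sem{c}(y|x)=1$.

We write $\sem{c}\propto\sem{d}$ if $\sem{c}=\lambda\sem{d}$ for a single real $\lambda>0$, independent of the input. This is the program equivalence of~\cite{ptsz}, which follows Stein and Staton~\cite{ss}. Between circuits, $c=d$ means that the equation is derivable from the axioms under discussion.

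\section{Completeness for Causal Circuits}
\label{sec:causal}

\subsection{Equational Theory}

Fig.~\ref{fig:causal} lists the causal axioms of~\cite{ptsz} under their original labels. The two sides of an equation always have the same inputs, even when one side ignores some of them. In E2, suitable $\tilde p,\tilde q\in[0,1]$ always exist, because $rp\leq\tilde r$ and $r(1-p)\leq1-\tilde r$.

\begin{figure}[tb]
\small
\begin{description}
\item[A1--A3] $\Delta$ is coassociative and cocommutative, with counit $\epsilon$.
\item[B1--B3] $\wedge$ is associative and commutative, with unit $1$.
\item[B4--B7] $\neg\neg x=x$,\quad $x\wedge x=x$,\quad $x\wedge\neg x=0$,\quad $(x\wedge y)\vee z=(x\vee z)\wedge(y\vee z)$.
\item[C0--C3] $\lst{y\gets\gamma(x)}{y,y}=\lst{y\gets\gamma(x),\ y'\gets\gamma(x)}{y,y'}$ for $\gamma=0,1,\wedge,\neg$.
\item[D1--D3] ${\wedge}\poi\epsilon=\epsilon\otimes\epsilon$,\quad ${\neg}\poi\epsilon=\epsilon$,\quad $\flip{p}\poi\epsilon=\id_0$.
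\item[E1] $\flip{p}\poi{\neg}=\flip{1-p}$.
\item[E2] If $\tilde r=rp+(1-r)q$, \ $\tilde r\tilde p=rp$ \ and \ $(1-\tilde r)\tilde q=r(1-p)$, then, with inputs $g,x_1,x_2$,
\begin{align*}
&\lst{a\sim r,\ b\sim p,\ b'\sim q}{\ite(g,\ite(a,b,b'),\ite(a,x_1,x_2)),\ a}\\
&\quad=\lst{a\sim r,\ y\sim\tilde r,\ v\sim\tilde p,\ v'\sim\tilde q}{\ite(g,y,\ite(a,x_1,x_2)),\ \ite(g,\ite(y,v,v'),a)}.
\end{align*}
\item[E3] If $pq\neq1$, then
\[
\lst{a\sim p,\ b\sim q}{\ite(a,\ite(b,x_0,x_1),x_2)}
=\lst{a\sim pq,\ b\sim\tfrac{p(1-q)}{1-pq}}{\ite(a,x_0,\ite(b,x_1,x_2))}.
\]
\item[E4] With inputs $x_0,\dots,x_3$,
\begin{align*}
&\lst{a\sim q,\ b\sim p}{a,\ \ite(b,\ite(a,x_0,x_1),\ite(a,x_2,x_3))}\\
&\quad=\lst{a\sim q,\ b\sim p,\ b'\sim p}{a,\ \ite(a,\ite(b,x_0,x_2),\ite(b',x_1,x_3))}.
\end{align*}
\end{description}
\caption{The causal axioms. All parameters range over $[0,1]$.}
\label{fig:causal}
\end{figure}

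\begin{remark}
The axioms appear in~\cite{ptsz} as pictures. Our listings are written from the descriptions and soundness computations that accompany them, and need not reproduce the layout of the gates. The argument does not depend on that layout. From the E-block it uses only the two equations of Lemma~\ref{lem:instances}, both of which are also recorded in~\cite{ptsz} as consequences of E2. The first is displayed in Section~3.1 there. The second is the step $(\star)$ in the last lemma of Section~4.2, after the completeness proofs.
\end{remark}

\subsection{Soundness}

\begin{proposition}\label{prop:sound-causal}
If $c=d$ follows from Fig.~\ref{fig:causal}, then $\sem{c}=\sem{d}$.
\end{proposition}
\begin{proof}
Axioms A--D and E1 are immediate. For $g=0$, the two sides of E2 compute the same function of $a,x_1,x_2$. For $g=1$, the outputs $11$, $10$, $01$ have weights $rp$, $(1-r)q$, $r(1-p)$ on the left and $\tilde r\tilde p$, $\tilde r(1-\tilde p)$, $(1-\tilde r)\tilde q$ on the right. These agree by the side conditions, and $00$ has the remaining weight. Both sides of E3 select $x_0,x_1,x_2$ with weights $pq$, $p(1-q)$, $1-p$. Both sides of E4 choose with bias $p$ between $x_0$ and $x_2$ when $a=1$, and between $x_1$ and $x_3$ when $a=0$.
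\end{proof}

\subsection{Completeness}

In this subsection we use only A--D and E2. We first recall the Boolean case, then show how to remove an input and how to remove an output.

\subsubsection{Preliminaries}

\begin{proposition}[Boolean completeness]\label{prop:bool}
Boolean circuits that compute the same function are equal.
\end{proposition}
\begin{proof}
This is classical. Axioms A, C and D push every $\Delta$ and $\epsilon$ back to the inputs, which turns a Boolean circuit into a tuple of formulas. They also let any formula be copied and discarded, so the B-axioms apply with formulas substituted for their variables (see~\cite{fox}). We have $\neg1=1\wedge\neg1=0$. Hence the involution $\neg$ exchanges $1$ with $0$ and $\wedge$ with $\vee$, and the dual of each B-axiom holds. So $\wedge$ and $\vee$ are commutative, have units and complements, and distribute over each other. These are Huntington's postulates for Boolean algebra~\cite{huntington}, in which formulas with the same truth table reduce to the same disjunctive normal form.
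\end{proof}

We may therefore write any Boolean function in a listing without choosing a circuit for it. Steps that use Proposition~\ref{prop:bool} are marked `Bool'. Unused coins are deleted by D3.

\begin{lemma}\label{lem:instances}
With parameters as in E2, and with an input $g$ in the second equation,
\begin{align}
\lst{a\sim r,\ b\sim p,\ b'\sim q}{\ite(a,b,b'),\ a}
&=\lst{y\sim\tilde r,\ v\sim\tilde p,\ v'\sim\tilde q}{y,\ \ite(y,v,v')},\tag{Bayes}\label{eq:bayes}\\
\lst{a\sim r}{a}&=\lst{y\sim r,\ a\sim r}{\ite(g,y,a)}.\tag{Split}\label{eq:split}
\end{align}
\end{lemma}
\begin{proof}
Plug $x_1=1$ and $x_2=0$ into E2, so that $\ite(a,x_1,x_2)$ becomes $a$. For~\eqref{eq:bayes}, also plug in $g=1$; the coin $a$ on the right is then unused. For~\eqref{eq:split}, take $p=1$ and $q=0$, so that $\tilde r=r$, and discard the second output. The remaining output is $\ite(g,a,a)=a$ on the left and $\ite(g,y,a)$ on the right.
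\end{proof}

\subsubsection{Removing an input}

For $c\colon1+m\to n$ and $i\in\Bool$, let $c_i:=(\flip{i}\otimes\id_m)\poi c$. Case analysis on an input is a standard device, which~\cite{ptsz} states for Boolean circuits. Equation~\eqref{eq:split} extends it to all causal circuits at once.

\begin{lemma}[Shannon expansion]\label{lem:shannon}
Every causal circuit $c\colon1+m\to n$, with inputs $g,x$, satisfies
\[
c=\lst{y\gets c_1(x),\ y'\gets c_0(x)}{\ite(g,y,y')}.
\]
In particular, if $d$ is causal, $c_1=d_1$ and $c_0=d_0$, then $c=d$.
\end{lemma}
\begin{proof}
Write $c$ as in~\eqref{eq:front} and split each of its coins on $g$:
\begin{align*}
\lst{s\sim\pi}{f(g,x,s)}
&\by{Split}\lst{s\sim\pi,\ s'\sim\pi}{f(g,x,\ite(g,s,s'))}\\
&\by{Bool}\lst{s\sim\pi,\ s'\sim\pi}{\ite(g,f(1,x,s),f(0,x,s'))}.
\end{align*}
The two branches now have separate coins, and are $c_1(x)$ and $c_0(x)$.
\end{proof}

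\subsubsection{Removing an output}

As in~\cite{ptsz}, we disintegrate along the first output. Thanks to Lemma~\ref{lem:shannon}, we need to do so only for circuits without inputs.

\begin{lemma}[The first output is a coin]\label{lem:coin}
Every causal circuit $c\colon0\to1+n$ is equal to one of the form $\lst{y\sim p,\ s\sim\pi}{y,\ f(y,s)}$ with $f$ Boolean.
\end{lemma}
\begin{proof}
By~\eqref{eq:front}, $c$ consists of $\ell$ coins followed by a Boolean circuit. We use induction on $\ell$. If $\ell=0$, then $c$ equals a tuple of constants, and we take $p$ to be the first of them.

Otherwise $c=\flip{r}\poi e$, where $e_1$ and $e_0$ each consist of $\ell-1$ coins followed by a Boolean circuit. By the induction hypothesis,
\[
e_1=\lst{b\sim p,\ s\sim\pi}{b,\ f(b,s)},\qquad
e_0=\lst{b'\sim q,\ s'\sim\pi'}{b',\ f'(b',s')}.
\]
Let $L$ stand for the lines $s\sim\pi,\ s'\sim\pi'$, and put $G(y,a):=\bigl(y,\ \ite(a,f(y,s),f'(y,s'))\bigr)$. Lemma~\ref{lem:shannon}, applied to $e$, gives the first of the equalities
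\begin{align*}
c&=\lst{a\sim r,\ b\sim p,\ b'\sim q,\ L}{\ite(a,b,b'),\ \ite(a,f(b,s),f'(b',s'))}\\
&\by{Bool}\lst{a\sim r,\ b\sim p,\ b'\sim q,\ L}{G(\ite(a,b,b'),\,a)}\\
&\by{Bayes}\lst{y\sim\tilde r,\ v\sim\tilde p,\ v'\sim\tilde q,\ L}{G(y,\,\ite(y,v,v'))}.
\end{align*}
The second is checked by setting $a=1$ and $a=0$. After it, $a,b,b'$ are used only through the two outputs of~\eqref{eq:bayes}, which justifies the third. The first output of the last listing is the coin $y$, as required.
\end{proof}

\subsubsection{Arbitrary causal circuits}

\begin{theorem}[Causal completeness]\label{thm:causal}
If $c,d\colon m\to n$ are causal and $\sem{c}=\sem{d}$, then $c=d$ follows from A--D and E2.
\end{theorem}
\begin{proof}
We use induction on $m+n$. If $m=n=0$, both circuits equal $\id_0$ by~\eqref{eq:front}, Proposition~\ref{prop:bool} and D3. If $m>0$, then $\sem{c_i}=\sem{d_i}$ for $i=0,1$. So $c_i=d_i$ by the induction hypothesis, and $c=d$ by Lemma~\ref{lem:shannon}.

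If $m=0<n$, Lemma~\ref{lem:coin} gives causal circuits $k,k'\colon1\to n-1$ with
\[
c=\flip{p}\poi\Delta\poi(\id_1\otimes k),\qquad d=\flip{p'}\poi\Delta\poi(\id_1\otimes k').
\]
By soundness, $\sem{c}(1,z)=p\,\sem{k_1}(z)$ and $\sem{c}(0,z)=(1-p)\sem{k_0}(z)$, and likewise for $d$. Summing over $z$ shows that $p=p'$.
\begin{itemize}
\item If $0<p<1$, then $\sem{k_i}=\sem{k'_i}$ for $i=0,1$. These circuits have type $0\to n-1$, so $k_i=k'_i$ by the induction hypothesis, and $k=k'$ by Lemma~\ref{lem:shannon}.
\item If $p\in\{0,1\}$, then C0 or C1 gives $c=\flip{p}\otimes k_p$ and $d=\flip{p}\otimes k'_p$. Here $\sem{k_p}=\sem{k'_p}$, so $k_p=k'_p$ by the induction hypothesis.
\end{itemize}
In both cases $c=d$.
\end{proof}

\begin{corollary}\label{cor:stoch}
Modulo A--D and E2, causal circuits $m\to n$ correspond bijectively to stochastic maps from $\Bool^m$ to $\Bool^n$.
\end{corollary}
\begin{proof}
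It remains to realise each stochastic map, again by induction on $m+n$, starting from $\id_0$. If $m>0$, combine circuits for its two restrictions as in Lemma~\ref{lem:shannon}. If $m=0<n$, let $p$ be the probability that the first bit is $1$. Let $k_i$ realise the distribution of the other bits given that the first is $i$, chosen arbitrarily if that event has probability $0$. Take $\lst{y\sim p,\ z\gets k_1,\ z'\gets k_0}{y,\ \ite(y,z,z')}$.
\end{proof}

\section{Circuits with Observations}
\label{sec:observe}

\subsection{Equational Theory}

The full theory of~\cite{ptsz} adds the axioms of Fig.~\ref{fig:cond}. Axioms F4--F5 are the Frobenius law $(\Delta\otimes\id_1)\poi(\id_1\otimes\mu)=\mu\poi\Delta=(\id_1\otimes\Delta)\poi(\mu\otimes\id_1)$, written as listings.

\begin{figure}[htb]
\small
\begin{description}
\item[F1--F3] $\mu$ is associative (F1), has unit $\flip{1/2}$ (F2), and is commutative (F3).
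\item[F4--F5] $\lst{w\gets\mu(x,y)}{x,w}=\lst{w\gets\mu(x,y)}{w,w}=\lst{w\gets\mu(x,y)}{w,y}$.
\item[F6] $\Delta\poi\mu=\id_1$.
\item[F7] If $Z:=p_0p_1+(1-p_0)(1-p_2)\neq0$, then
\[
\lst{a\sim p_0,\ b\sim p_1,\ b'\sim p_2,\ w\gets\mu(a,\ite(a,b,b'))}{w}=\flip{p_0p_1/Z}.
\]
\item[F8] $\bot\otimes\id_1=\bot\otimes(\epsilon\poi0)$, where $\bot:=(0\otimes1)\poi\mu$.
\end{description}
\caption{The conditioning axioms.}
\label{fig:cond}
\end{figure}

\begin{proposition}[Soundness]\label{prop:sound}
If $c=d$ follows from Figs.~\ref{fig:causal} and~\ref{fig:cond}, then $\sem{c}\propto\sem{d}$. If the derivation avoids F2 and F7, then $\sem{c}=\sem{d}$.
\end{proposition}
\begin{proof}
In F1 and F3--F6, each side returns the common value of its inputs on every output, and has weight $0$ if the inputs differ. Both sides of F8 denote the zero matrix. Plugging $\flip{1/2}$ into $\mu$ gives half the identity matrix, and the left side of F7 denotes $Z$ times the right side. The claim follows from Proposition~\ref{prop:sound-causal} and the bilinearity of both compositions.
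\end{proof}

\subsection{Completeness}

We will write every circuit as a causal circuit, determined by the semantics, followed by a single observation. Until Theorem~\ref{thm:main} we use only A--D, E2 and F4--F6.

A \emph{test} $x\doteq y$ is a line that feeds $x$ and $y$ to $\mu\poi\epsilon\colon2\to0$. For tuples, it stands for one test per component.

\begin{lemma}\label{lem:tests}
The following equations are derivable:
\[
\mu\by{T1}\lst{x\doteq y}{x},\qquad
\lst{x\doteq y}{x,y}\by{T2}\lst{x\doteq y}{x,x},\qquad
\lst{x\doteq x}{\ }\by{T3}\epsilon.
\]
\end{lemma}
\begin{proof}
For T1, discard the second output in the first Frobenius equation. Using the two Frobenius equations in turn,
\[
\lst{w\gets\mu(x,y)}{x,w,y}=\lst{w\gets\mu(x,y)}{w,w,y}=\lst{w\gets\mu(x,y)}{w,w,w}.
\]
Discarding the middle output gives $\lst{x\doteq y}{x,y}=\mu\poi\Delta$, and T1 turns this into T2. For T3, discard the output in F6.
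\end{proof}

The next lemma says that a partial function is determined by its domain and its values there. Bonchi and Cioffo prove completeness for partial Boolean circuits by separating these same two parts~\cite[Theorem~9]{bc2}. Their axioms include two extra laws relating $\mu$ to the Boolean gates, while we need only Lemma~\ref{lem:tests}.

\begin{lemma}[Merging tests]\label{lem:merge}
Let $f,g\colon\Bool^m\to\Bool^k$, \ $f',g'\colon\Bool^m\to\Bool^{k'}$ and $h,h'\colon\Bool^m\to\Bool^n$ be functions of the inputs $z$. Suppose that $f(z)=g(z)$ and $f'(z)=g'(z)$ have the same set $S$ of solutions, and that $h$ and $h'$ agree on $S$. Then
\[
\lst{f\doteq g}{h}=\lst{f'\doteq g'}{h'}.
\]
\end{lemma}
\begin{proof}
Let $u,u'$ be any two tuples of Boolean functions that agree on $S$. Define $H(v,w,z)$ to be $u'(z)$ if $v=w$, and $u(z)$ otherwise. For every $z\in\Bool^m$ we have $H(f(z),g(z),z)=u(z)$ and $H(f(z),f(z),z)=u'(z)$. Applying T2 to each of the $k$ tests,
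\begin{equation}\label{eq:subst}
\lst{f\doteq g}{u}\by{Bool}\lst{f\doteq g}{H(f,g,z)}\by{T2}\lst{f\doteq g}{H(f,f,z)}\by{Bool}\lst{f\doteq g}{u'}.
\end{equation}
The same holds with $f'\doteq g'$ in place of $f\doteq g$. Therefore
\begin{align*}
\lst{f\doteq g}{h}
&\by{T3}\lst{f\doteq g,\ f'\doteq f'}{h}
\by{\eqref{eq:subst}}\lst{f\doteq g,\ f'\doteq g'}{h'}\\
&\by{\eqref{eq:subst}}\lst{f\doteq f,\ f'\doteq g'}{h'}
\by{T3}\lst{f'\doteq g'}{h'}.
\end{align*}
The second step is~\eqref{eq:subst} for $u=(f',f',h)$ and $u'=(f',g',h')$, followed by a test on the first two components. The third is the same step under $f'\doteq g'$, for $u=(f,g,h')$ and $u'=(f,f,h')$.
\end{proof}

Deferring all observations to the end of a program is an idea familiar from~\cite{ss,dr}. Here we also set the output to zero on rejected runs, so that the semantics determines what precedes the observation.

\begin{proposition}[Unnormalised completeness]\label{prop:exact}
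If $c,d\colon m\to n$ are circuits with $\sem{c}=\sem{d}$, then $c=d$ follows from A--D, E2 and F4--F6.
\end{proposition}
\begin{proof}
Replace each $\mu$ in $c$ using T1. Coins have no inputs and tests have no outputs, so the SMC laws move the coins to the front and the tests to the back, leaving a Boolean circuit between them. Thus
\[
c=\lst{s\sim\pi,\ f\doteq g}{h}
\]
for Boolean functions $f,g,h$ of the inputs $x$ and the coins $s$. Let $t(x,s)$ be $1$ if $f(x,s)=g(x,s)$, and $0$ otherwise. Consider the causal circuit
\[
\hat c:=\lst{s\sim\pi}{t,\ \ite(t,h,0^n)}\colon m\to1+n.
\]
By Lemma~\ref{lem:merge},
\begin{equation}\label{eq:flag}
c=\lst{s\sim\pi,\ t\doteq1}{\ite(t,h,0^n)}=\lst{(w,y)\gets\hat c(x),\ w\doteq1}{y}.
\end{equation}
By~\eqref{eq:flag} and Proposition~\ref{prop:sound}, $\sem{\hat c}(1,y|x)=\sem{c}(y|x)$. The only other possible output of $\hat c$ is $(0,0^n)$, which has the remaining probability. Hence $\sem{c}$ determines $\sem{\hat c}$.

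The same construction for $d$ therefore gives $\sem{\hat d}=\sem{\hat c}$. So $\hat c=\hat d$ by Theorem~\ref{thm:causal}, and $c=d$ by~\eqref{eq:flag}.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
For any circuits $c,d\colon m\to n$, the equation $c=d$ follows from Figs.~\ref{fig:causal} and~\ref{fig:cond} if and only if $\sem{c}\propto\sem{d}$. Axioms A--D, E2 and F4--F7 suffice to derive it.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:sound}. For the other, let $\sem{c}=\lambda\sem{d}$. Exchanging $c$ and $d$ if necessary, we may assume $0<\lambda\leq1$. Take F7 with $p_0=\lambda$ and $p_1=p_2=1$, so that $Z=\lambda$, and let $\sigma_\lambda\colon0\to0$ be its left side followed by $\epsilon$. Then $\sem{\sigma_\lambda}=\lambda$, so $c=\sigma_\lambda\otimes d$ by Proposition~\ref{prop:exact}. By F7 and D3, $\sigma_\lambda=\flip1\poi\epsilon=\id_0$. Hence $c=d$.
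\end{proof}

\begin{corollary}\label{cor:consequences}
Axioms E1, E3, E4, F1, F2, F3 and F8 follow from the remaining ones. Modulo A--D, E2 and F4--F6, circuits $m\to n$ correspond bijectively to substochastic maps from $\Bool^m$ to $\Bool^n$.
\end{corollary}
\begin{proof}
The seven axioms are sound, so Theorem~\ref{thm:main} derives them. For the second claim, it remains to realise a given substochastic map $\varphi$. Give $(1,y)$ probability $\varphi(y|x)$ and $(0,0^n)$ the rest, realise this stochastic map by Corollary~\ref{cor:stoch}, and test its first output against $1$.
\end{proof}

\begin{remark}
Circuits that always fail need no separate treatment: for them, $\hat c$ returns $(0,0^n)$ with probability $1$. This includes $\lst{a\sim p,\ w\gets\mu(a,\neg a)}{w}$ with $0<p<1$, which falls under neither of the two failure cases listed in Section~4.2 of the 2024 preprint~\cite{ptsz}.
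\end{remark}

\begin{example}
We return to Example~\ref{ex:coins}. Since $a\vee b=\ite(a,1,b)$, equation~\eqref{eq:bayes} applies with $r=q=\frac12$ and $p=1$, giving $\tilde r=\frac34$, $\tilde p=\frac23$ and $\tilde q=0$. Lemma~\ref{lem:merge} and F7 finish the derivation:
\begin{align*}
\lst{a\sim\tfrac12,\ b\sim\tfrac12,\ a\vee b\doteq1}{a}
&=\lst{y\sim\tfrac34,\ v\sim\tfrac23,\ y\doteq1}{\ite(y,v,0)}\\
&=\lst{y\sim\tfrac34,\ v\sim\tfrac23,\ y\doteq1}{v}
=\sigma_{3/4}\otimes\flip{2/3}=\flip{2/3}.
\end{align*}
\end{example}

\section{Conclusion and Future Work}

We have proved both completeness theorems of~\cite{ptsz} from a subset of the original axioms. Beyond Boolean algebra and discarding, E2 accounts for probability, F4--F6 for observation, and F7 for the removal of positive scalars. Omitting F7 from this subset axiomatises the plain subdistribution semantics, a task left for future work in~\cite{ptsz}. Bonchi and Cioffo~\cite{bc2} first carried it out, using tapes and a cancellation rule, and also derived F8 in their system. Proposition~\ref{prop:exact} shows that equations between ordinary circuits are enough.

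We have not shown that the remaining axioms are independent. It would also be interesting to know whether the same three steps shorten the quantitative completeness proofs for relative entropy of Sarkis and Zanasi~\cite{sz}.

\end{document}
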